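\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{result}{Result}

\begin{document}

\title{Casimir energy density and the topology of closed hyperbolic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir energy density of a scalar field in a static, closed hyperbolic
universe is a sum over images, which has been evaluated numerically for a few
manifolds. We prove that for every orientable manifold, and every mass and
curvature coupling that admit a vacuum, the density is inhomogeneous, and its
values in an arbitrarily small region determine the manifold, the mass, and the
coupling. We also find the exact exponential rate of decay of its multipoles,
and show that for heavy conformally coupled fields it is positive outside thin
tubes.
\end{abstract}

\section{INTRODUCTION}

M\"{u}ller and Fagundes \cite{MF} wrote the Casimir energy (CE) density $\rho$
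of a conformally coupled scalar field in the static universe
$\mathbf{R}\times H^{3}/\Gamma$ as the coincidence limit of a differential
operator acting on a sum over $\Gamma$. With Opher \cite{MFO1,MFO2} they
evaluated it numerically for four manifolds, and noticed low multipole
components.

Here we take the limit explicitly, for any coupling (Result 1), and derive
properties that hold for all closed orientable hyperbolic manifolds. They concern
the sign of $\rho$ (Result 2) and its multipoles (Result 3). The main one is
Result 4: the restriction of $\rho$ to any open set determines $\Gamma$.

Signs follow \cite{BiDa}. We use natural units, with the radius of curvature
$a$ as the unit of length. The letter $A$ denotes positive constants that may
change from line to line.

\section{EARLIER WORK ON TOPOLOGICAL CASIMIR EFFECTS}

CE densities in multiply connected flat spaces were computed by the method of
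images in \cite{DHI}. The backreaction in an inflating torus is treated in
\cite{Negro}.

For hyperbolic spaces most analytical results concern the \textit{total} energy,
which is given by Selberg's trace formula; see \cite{GB,BCVZ}, and more recently
\cite{FRZ,ABCV}. The density was estimated near short cycles in \cite{DST}. We
know of no earlier proof that it is inhomogeneous for all manifolds and masses,
nor of any result recovering the manifold from it.

The closest inverse theorems are in spectral geometry. The local eigenvalue
counting function of a closed hyperbolic surface is not independent of position
\cite{WWX1}, and this function determines the metric of any manifold with simple
spectrum \cite{WWX2}. Those theorems use every frequency separately, at every
point. The CE density is a single weighted sum over frequencies, and we shall
need it only near one point.

Our tool is continuation into the complex domain of Akhiezer and Gindikin
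\cite{AG}. The idea of getting exponential decay of spectral coefficients in
this way is due to Boutet de Monvel \cite{BdM} and, for automorphic functions,
to Sarnak \cite{Sarnak} and Bernstein and Reznikov \cite{BR}. The singularities
we find are complex analogues of the polarized hypersurfaces of Kim and Thorne
\cite{KT}, where a point is null separated from one of its images.

\section{SCREW MOTIONS OF $H^{3}$}

Let $\langle x,x'\rangle=x^{4}x'^{4}-\mathbf{x}\cdot\mathbf{x}'$, and let $H^{3}$
be the sheet $\langle x,x\rangle=1$, $x^{4}>0$. The distance $\chi$ between two
points is given by $\cosh\chi=\langle x,x'\rangle$. (The expression
$\sinh^{-1}|\mathbf{x}-\mathbf{x}'|$ of \cite{MF} agrees with this when one point
is at the origin, but not in general.) A \textit{closed hyperbolic manifold}
(CHM) will be a compact quotient $\Sigma=H^{3}/\Gamma$, where $\Gamma$ is a
discrete subgroup of $SO^{+}(1,3)$ acting freely. Thus $\Sigma$ is orientable.

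Each $\gamma\neq1$ in $\Gamma$ translates by $\ell>0$ along an axis $L$, and
rotates by an angle $\theta$ about it. Put $C=\cosh\ell$ and $c=\cos\theta$. If
$r$ is the distance from $x$ to $L$, and $n_{\pm}$ are future null vectors
representing the endpoints of $L$, then
\begin{equation}
w_{L}(x)\equiv\cosh^{2}r=
\frac{2\langle x,n_{+}\rangle\langle x,n_{-}\rangle}{\langle n_{+},n_{-}\rangle}\ ,
\label{w}
\end{equation}
\begin{equation}
u_{\gamma}(x)\equiv\langle x,\gamma x\rangle=c+(C-c)\,w_{L}(x)\ .
\label{u}
\end{equation}
Both formulas are immediate in a frame where $n_{\pm}=(0,0,\pm1,1)$. On functions
of $r$ the Laplacian is $\partial_{r}^{2}+2\coth2r\,\partial_{r}$. Hence, for any
function $f$,
\begin{equation}
\Delta f(u_{\gamma})=4\left[(u-C)(u-c)f'(u)\right]'_{u=u_{\gamma}}\ ,
\label{lap}
\end{equation}
where primes on functions denote $d/du$.

We call $\gamma$ and its axis \textit{twisted} if $c\neq1$. Define
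$s_{\gamma}\in(0,\pi/2]$ by
\begin{equation}
\cos^{2}s_{\gamma}=\frac{1-c}{C-c}\ ,\qquad\text{that is,}\qquad
\tan s_{\gamma}=\frac{\sinh(\ell/2)}{|\sin(\theta/2)|}\ .
\label{sg}
\end{equation}
The elements with a given axis are the powers of a \textit{primitive} element
$\gamma$, unique up to inversion. For $k\geq2$ one has $\sinh ky>k\sinh y$ if
$y>0$, and $|\sin ky|\leq k|\sin y|$. So for twisted $\gamma$,
\begin{equation}
s_{\gamma^{k}}>s_{\gamma}\qquad(|k|\geq2)\ .
\label{powers}
\end{equation}

Let $\ell_{0}$ be the length of a shortest closed geodesic. The balls of radius
$\ell_{0}/2$ about the points $\gamma x$ are disjoint, so at most $Ae^{2R}$ of
these points lie within a distance $R$ of $x$. Therefore
\begin{equation}
\sum_{\gamma}u_{\gamma}(x)^{-p}\quad\text{converges, with tails uniformly small in
$x$, for }p>2\ .
\label{count}
\end{equation}

We shall use Borel's density theorem \cite{Borel}: \textit{a polynomial in the
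matrix entries that vanishes on $\Gamma$ vanishes on all of $SO^{+}(1,3)$.} Since
\begin{equation}
\det(\gamma-1)=-4(C-1)(1-c)\ ,
\label{det}
\end{equation}
every $\Gamma$ has twisted elements. Only finitely many closed geodesics are
shorter than a given length, and $\tan s_{\gamma}\geq\sinh(\ell/2)$. So the
minimum
\begin{equation*}
s_{*}=\min_{\gamma\neq1}s_{\gamma}
\end{equation*}
is attained, and $0<s_{*}<\pi/2$.

\section{SCALAR FIELD IN A STATIC UNIVERSE}

On $\mathbf{R}\times\Sigma$ the scalar curvature is $-6$. A real field of mass $m$
and curvature coupling $\xi$ obeys
\begin{equation*}
(\partial_{t}^{2}-\Delta+\nu^{2}-1)\phi=0\ ,\qquad\nu^{2}=m^{2}+1-6\xi\ .
\end{equation*}
Let $\psi_{j}$ be a real orthonormal basis on $\Sigma$ with
$-\Delta\psi_{j}=(1+k_{j}^{2})\psi_{j}$. The frequencies are
$\omega_{j}=(k_{j}^{2}+\nu^{2})^{1/2}$, and the constant mode has
$\omega_{0}^{2}=\nu^{2}-1$. So a vacuum exists exactly when
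\begin{equation*}
\nu>1\ ,
\end{equation*}
which we assume from now on. For conformal coupling this means $ma>1$.

The energy density is \cite{BiDa}
\begin{equation*}
T_{00}=\tfrac{1}{2}\dot{\phi}^{2}+\tfrac{1}{2}|\nabla\phi|^{2}
+\tfrac{1}{2}(\nu^{2}-1)\phi^{2}-\xi\Delta(\phi^{2})\ .
\end{equation*}
Using $|\nabla\phi|^{2}=\frac{1}{2}\Delta(\phi^{2})-\phi\Delta\phi$ and the field
equation, we get the standard form
\begin{equation}
T_{00}=\tfrac{1}{2}(\dot{\phi}^{2}-\phi\ddot{\phi})+\eta\,\Delta(\phi^{2})\ ,
\qquad\eta=\tfrac{1}{4}-\xi\ .
\label{T00}
\end{equation}

The vacuum two-point function at imaginary time separation $\tau$ is
\begin{equation}
W=\sum_{j}\frac{e^{-\omega_{j}|\tau|}}{2\omega_{j}}\psi_{j}(x)\psi_{j}(x')
=\int_{0}^{\infty}\frac{e^{-\tau^{2}/4\kappa-\kappa(\nu^{2}-1)}}{\sqrt{4\pi\kappa}}
\,e^{\kappa\Delta}(x,x')\,d\kappa\ .
\label{W}
\end{equation}
The heat kernel of $\Sigma$ is the sum over images of that of $H^{3}$ \cite{Camp},
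\begin{equation}
P_{\kappa}(\chi)=(4\pi\kappa)^{-3/2}\frac{\chi}{\sinh\chi}\,
e^{-\kappa-\chi^{2}/4\kappa}\ .
\label{heat}
\end{equation}
All terms are positive, so we may integrate them one by one:
\begin{equation}
W=\frac{\nu}{4\pi^{2}}\sum_{\gamma\in\Gamma}\frac{\chi}{\sinh\chi}
\frac{K_{1}(\nu\sqrt{\chi^{2}+\tau^{2}})}{\sqrt{\chi^{2}+\tau^{2}}}\ ,\qquad
\cosh\chi=\langle x,\gamma x'\rangle\ .
\label{images}
\end{equation}
For $\xi=1/6$, $2W$ is the Hadamard function of \cite{MF}. As in that paper, the
Casimir part $W_{C}$ is obtained by dropping the term $\gamma=1$. After
renormalization that term contributes only a constant to the energy density.

\section{THE IMAGE SUM IN CLOSED FORM}

Each term of $W_{C}$ is a smooth solution of the field equation near coincidence.
So point splitting in (\ref{T00}) gives
\begin{equation*}
\rho(x)=\partial_{\tau}^{2}W_{C}(\tau;x,x)\big|_{\tau=0}
+\eta\,\Delta\left[W_{C}(0;x,x)\right]\ .
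\end{equation*}
With $u=\cosh\chi$, define
\begin{equation*}
f(u)=\frac{\nu}{4\pi^{2}}\frac{K_{1}(\nu\chi)}{\sinh\chi}\ ,\qquad
g(u)=-\frac{\nu^{2}}{4\pi^{2}}\frac{K_{2}(\nu\chi)}{\chi\sinh\chi}\ .
\end{equation*}
Then $f$ is the summand of (\ref{images}) at $\tau=0$, and $g$ is its second
$\tau$-derivative there, because $(d/dz)(K_{1}/z)=-K_{2}/z$.

The map $\chi\mapsto\cosh\chi$ takes the half-strip $\operatorname{Re}\chi>0$,
$|\operatorname{Im}\chi|<\pi$ conformally onto $\mathbf{C}-(-\infty,1]$. So $f$
and $g$ are holomorphic in this cut plane. For $|u|\geq2$ we have
$e^{\operatorname{Re}\chi}\geq|u|$, $|\sinh\chi|\geq|u|/2$, and
$|K_{n}(\nu\chi)|\leq Ae^{-\nu\operatorname{Re}\chi}$. With the recurrence
relations for $K_{n}$ \cite{NIST} this gives
\begin{equation}
|g|+|f|+|uf'|+|u^{2}f''|\leq A|u|^{-\nu-1}\qquad(|u|\geq2)\ .
\label{decay}
\end{equation}
The first two derivatives of each term of $W_{C}$ are likewise
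$O(u_{\gamma}^{-\nu-1})$. By (\ref{count}) we may differentiate term by term, and
(\ref{lap}) yields:

\begin{result}
For every CHM, every $\xi$, and every $\nu>1$,
\begin{equation}
\rho(x)=\sum_{\gamma\neq1}F_{\gamma}(u_{\gamma}(x))\ ,\qquad
F_{\gamma}=g+4\eta\left[(u-C)(u-c)f'\right]'\ .
\label{rho}
\end{equation}
The series converges absolutely and uniformly. The images farther than $R$ from
$x$ contribute $O(e^{-(\nu-1)R})$.
\end{result}

\section{HEAVY FIELDS}

Since $g<0$ and a Laplacian integrates to zero, the total energy
$\int_{\Sigma}\rho$ is always negative. For $\xi=1/4$ the density itself is
negative everywhere. Now fix $\xi<1/4$ and let $\nu\rightarrow\infty$. In this
section the constants do not depend on $\nu$.

Uniformly for $\chi\geq\ell_{0}$, and up to factors $1+O(1/\nu)$, the asymptotics
of $K_{n}$ give
\begin{equation*}
f\simeq\frac{\sqrt{\pi\nu/2\chi}}{4\pi^{2}}\frac{e^{-\nu\chi}}{\sinh\chi}\ ,\qquad
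f'\simeq-\frac{\nu f}{\sinh\chi}\ ,\qquad
f''\simeq\frac{\nu^{2}f}{\sinh^{2}\chi}\ ,\qquad
g\simeq-\frac{\nu f}{\chi}\ .
\end{equation*}
At $u=u_{\gamma}(x)$ we have $0\leq2u-C-c\leq2u$. Hence, uniformly in $\gamma$
and $x$,
\begin{equation*}
F_{\gamma}=\nu f\,[\,4\eta\nu q+O(1)\,]\ ,\qquad
q=\frac{(u-C)(u-c)}{u^{2}-1}\in[0,1]\ .
\end{equation*}
By (\ref{u}), $u-C\geq(C-1)\sinh^{2}r$, so that
\begin{equation*}
q\geq\frac{u-C}{u+1}\geq\frac{(C-1)\sinh^{2}r}{C+1+(C-1)\sinh^{2}r}
\geq\tanh^{2}(\ell_{0}/2)\tanh^{2}r\ .
\end{equation*}
Thus $F_{\gamma}\geq-A\nu f$ always. Moreover there is a constant $r_{0}$ such
that, for large $\nu$, $F_{\gamma}\geq\nu f$ whenever $r\geq r_{0}\nu^{-1/2}$.

Let $d$ be the diameter of $\Sigma$. Take $x$ at distance at least
$r_{0}\nu^{-1/2}$ from each closed geodesic of length at most $2d+1$. Then all
terms with $\ell\leq2d+1$ are positive. The nearest image of $x$ has
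$\ell\leq\chi\leq2d$, and contributes at least $A^{-1}\nu^{3/2}e^{-2d\nu}$. The
terms with $\ell>2d+1$ have $\chi>2d+1$, so their sum is at least
\begin{equation*}
-A\nu^{3/2}e^{-(2d+1)(\nu-2)}\sum_{\gamma}e^{-3\chi}\ .
\end{equation*}
The last sum is bounded, by (\ref{count}). For large $\nu$ the nearest image
therefore dominates the negative terms.

\begin{result}
Fix a CHM and $\xi<1/4$, for example conformal or minimal coupling. For large $m$,
$\rho>0$ outside tubes of radius $O(m^{-1/2})$ around a fixed finite set of closed
geodesics. The region where $\rho\leq0$ has volume $O(1/m)$, although the total
energy is negative.
\end{result}

\section{COMPLEX POINTS}

From here on the universe may contain any finite, non-empty set of independent
fields. The symbols $\rho$ and $F_{\gamma}$ denote sums over this set, and in
upper bounds $\nu$ is its smallest value.

A geodesic of $H^{3}$ has the form $x(\sigma)=x\cosh\sigma+e\sinh\sigma$, with
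$\langle x,e\rangle=0$ and $\langle e,e\rangle=-1$. For $\sigma=y+is$ one gets
$x(\sigma)=x(y)\cos s+i\dot{x}(y)\sin s$. So for $s_{1}<\pi/2$ we consider the
tube $\mathcal{T}(s_{1})$ of all points
\begin{equation}
z=x\cos s+ie\sin s\ ,\qquad|s|<s_{1}\ .
\label{tube}
\end{equation}
It is the open subset of the complex quadric $\langle z,z\rangle=1$ on which
$X=\operatorname{Re}z$ satisfies $X^{4}>0$ and $\langle X,X\rangle>\cos^{2}s_{1}$.
Formulas (\ref{w}) and (\ref{u}) extend to it.

For a future null vector $n$ we have $|\langle e,n\rangle|\leq\langle x,n\rangle$.
Hence
\begin{equation*}
w_{L}(z)=w_{L}(x)(\cos s+ib_{+}\sin s)(\cos s+ib_{-}\sin s)\ ,\qquad
-1\leq b_{\pm}\leq1\ .
\end{equation*}
Both factors have real part $\cos s>0$. It follows that
\begin{equation}
|w_{L}(z)|\geq w_{L}(x)\cos^{2}s\ ,\qquad
w_{L}(z)\text{ real}\ \Rightarrow\ w_{L}(z)\geq\cos^{2}s\ .
\label{wz}
\end{equation}
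By (\ref{u}) and (\ref{sg}), $u_{\gamma}(z)$ can therefore lie on the cut
$(-\infty,1]$ only if $|s|\geq s_{\gamma}$.

Next let $|s|\leq s_{1}<\pi/2$, and suppose that
$u_{\gamma}(x)\geq4/\cos^{2}s_{1}$. For $x$ in a compact set this holds for all
but finitely many $\gamma$. By (\ref{wz}),
\begin{equation*}
|u_{\gamma}(z)|\geq(u_{\gamma}(x)-c)\cos^{2}s_{1}-1
\geq\tfrac{1}{2}u_{\gamma}(x)\cos^{2}s_{1}\geq2\ .
\end{equation*}
If $u_{\gamma}(z)$ is real it exceeds $c\geq-1$, so it is not on the cut. Since
$C\leq u_{\gamma}(x)$, (\ref{decay}) gives the \textit{tail estimate}
\begin{equation}
|F_{\gamma}(u_{\gamma}(z))|\leq A\,u_{\gamma}(x)^{-\nu-1}\ ,
\label{tail}
\end{equation}
with $A$ depending on $s_{1}$ but not on $\gamma$ or $z$.

By (\ref{count}) and (\ref{tail}), \textit{the series (\ref{rho}) is holomorphic
in $\mathcal{T}(s_{*})$.} In particular $\rho$ is real analytic on $H^{3}$. Being
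$\Gamma$-invariant, it is bounded on each smaller tube.

\section{THE LOGARITHMIC TERM}

The function $K_{n}(z)-(-1)^{n+1}I_{n}(z)\ln z$ is meromorphic, with the parity of
$n$ \cite{NIST}. Also $\chi^{2}$ is holomorphic in $u$ near $u=1$, where it has a
simple zero. So near $u=1$,
\begin{equation}
F_{\gamma}(u)=D_{\gamma}(u)\ln(u-1)+\text{a meromorphic function}\ ,
\label{log}
\end{equation}
with
\begin{equation}
D_{\gamma}=\sum_{\nu}\left\{N_{\nu}\,\tilde{g}_{\nu}
+4\eta_{\nu}\left[(u-C)(u-c)\tilde{f}_{\nu}'\right]'\right\}\ ,
\label{D}
\end{equation}
\begin{equation*}
\tilde{f}_{\nu}=\frac{\nu}{8\pi^{2}}\frac{I_{1}(\nu\chi)}{\sinh\chi}\ ,\qquad
\tilde{g}_{\nu}=\frac{\nu^{2}}{8\pi^{2}}\frac{I_{2}(\nu\chi)}{\chi\sinh\chi}\ .
\end{equation*}
Here $N_{\nu}$ is the number of fields with parameter $\nu$, and $\eta_{\nu}$ is
the sum of their values of $\eta$. The functions $\tilde{f}_{\nu}$ and
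$\tilde{g}_{\nu}$ are even in $\chi$ and holomorphic for
$|\operatorname{Im}\chi|<\pi$. Hence $D_{\gamma}$ is holomorphic in
$\mathbf{C}-(-\infty,-1]$. We need two more properties.

\medskip
(i) \textit{$D_{\gamma}$ is not identically zero. For given $C$ and $c$ it
determines all $N_{\nu}$ and $\eta_{\nu}$.}

Indeed, as $\chi\rightarrow+\infty$,
\begin{equation*}
\tilde{f}_{\nu}\sim A_{\nu}\frac{e^{(\nu-1)\chi}}{\sqrt{\chi}}\ ,\qquad
\left[(u-C)(u-c)\tilde{f}_{\nu}'\right]'\sim\nu(\nu-1)\tilde{f}_{\nu}\ ,\qquad
\tilde{g}_{\nu}\sim\frac{\nu}{\chi}\tilde{f}_{\nu}\ ,
\end{equation*}
with $A_{\nu}>0$. Since $\nu>1$, the functions multiplying the various $N_{\nu}$
and $\eta_{\nu}$ in (\ref{D}) all have different orders of growth. So they are
linearly independent, and at least one $N_{\nu}$ is nonzero.

\medskip
(ii) \textit{The Taylor series of $D_{\gamma}$ at $u=1$ has radius of convergence
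exactly $2$.}

The radius is at least $2$. The function $H(\chi)=D_{\gamma}(\cosh\chi)$ extends
to an even meromorphic function on $\mathbf{C}$. It is a finite sum of Bessel
functions $I_{n}(\nu\chi)$ times polynomials in $1/\chi$, $\cosh\chi$ and
$1/\sinh\chi$. Suppose the radius exceeds $2$. Then near $\chi=i\pi$, $H$ is a
holomorphic function of $\cosh\chi$, so $H(2\pi i-\chi)=H(\chi)$ there, and hence
everywhere. Being even, $H$ has period $2\pi i$. But $I_{n}(z)=O(|z|^{-1/2})$ on
vertical lines. So for real $\chi>0$,
\begin{equation*}
H(\chi)=\lim_{k\rightarrow\infty}H(\chi+2\pi ik)=0\ ,
\end{equation*}
contrary to (i).

\section{THE BRANCH POINT OF A CLOSED GEODESIC}
\label{secbranch}

We must show that the singularity (\ref{log}) is not cancelled by other terms of
the series. We do this by choosing a complex geodesic on which different axes
have disjoint cuts.

Let $\mathcal{L}$ be a countable set of geodesics of $H^{3}$ that includes all
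axes of $\Gamma$. Take upper half-space coordinates
$(\zeta,h)\in\mathbf{C}\times(0,\infty)$ in which $\infty$ is not an endpoint of
any member of $\mathcal{L}$. If $L$ has endpoints $\zeta_{\pm}$, put
$a_{\pm}=|\zeta-\zeta_{\pm}|$. Then $\langle x,n_{\pm}\rangle$ is proportional to
$h+a_{\pm}^{2}/h$, and $w_{L}=1$ at the top of the semicircle $L$. On the vertical
geodesic $x(\sigma)=(\zeta,e^{\sigma})$, formula (\ref{w}) thus becomes
\begin{equation}
w_{L}=\frac{(a_{+}-a_{-})^{2}+4a_{+}a_{-}\cosh^{2}(\sigma-y_{L})}
{|\zeta_{+}-\zeta_{-}|^{2}}\ ,\qquad e^{2y_{L}}=a_{+}a_{-}\ .
\label{vertical}
\end{equation}
The expressions $(a_{+}a_{-})^{2}$ for two different geodesics are different real
polynomials in $\zeta$, since they have different zeros. So for $\zeta$ outside a
set of measure zero, the numbers $y_{L}$, $L\in\mathcal{L}$, are finite and all
distinct. We use only such $\zeta$.

For $\sigma=y+is$ with $0<|s|<\pi/2$, the imaginary part of $w_{L}$ is a positive
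multiple of $\sinh2(y-y_{L})\sin2s$. It vanishes only on the line $y=y_{L}$, where
$w_{L}$ decreases strictly as $|s|$ grows.

Now fix $L\in\mathcal{L}$ and $s_{L}\in(0,\pi/2)$, such that
$s_{L}\leq s_{\gamma}$ for every $\gamma\in\Gamma$ with axis $L$. Let $E$ be the
set of those $\gamma$ for which equality holds. By (\ref{powers}), $E$ is either
empty or a primitive pair $\{\gamma,\gamma^{-1}\}$.

At $\zeta=(\zeta_{+}+\zeta_{-})/2$, formula (\ref{vertical}) gives
$w_{L}(y_{L}+is)=\cos^{2}s$. So for an admissible $\zeta$ near this midpoint there
is an $s_{0}\in(0,\pi/2)$, as close to $s_{L}$ as we wish, with
\begin{equation*}
w_{L}(y_{L}+is_{0})=\cos^{2}s_{L}\ .
\end{equation*}
Consider the rectangle and the slit
\begin{equation*}
Q=\{|y-y_{L}|<\varepsilon,\ -\varepsilon<s<s_{0}+\varepsilon\}\ ,\qquad
J=\{y=y_{L},\ s\geq s_{0}\}\ .
\end{equation*}

Let $\delta\neq1$ be an element of $\Gamma$ not in $E$. On the closed segment from
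$y_{L}$ to $y_{L}+is_{0}$, $u_{\delta}$ avoids the cut $(-\infty,1]$:
\begin{itemize}
\item If the axis of $\delta$ is not $L$, then $u_{\delta}>1$ at $s=0$, and
$u_{\delta}$ is not real for $s>0$.
\item If its axis is $L$, then $w_{L}\geq\cos^{2}s_{L}>\cos^{2}s_{\delta}$, so
$u_{\delta}>1$.
\end{itemize}
The tail estimate (\ref{tail}) controls all but finitely many $\delta$ on a fixed
rectangle. The others avoid the cut on a smaller one, by continuity. So for small
$\varepsilon$ the sum over $\delta\notin E$ is holomorphic in $Q$.

For $\gamma\in E$ we have $u_{\gamma}=1+(C-c)(w_{L}-\cos^{2}s_{L})$, which meets
the cut in $Q$ exactly on $J$. We conclude from (\ref{log}):

\medskip
(iii) \textit{$\rho(x(\sigma))$ continues holomorphically to the connected set
$Q-J$. If $E$ is empty it continues to all of $Q$. If
$E=\{\gamma,\gamma^{-1}\}$, its jump across $J$ near the tip is}
\begin{equation}
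4\pi i\,D_{\gamma}\big(1+(C-c)v\big)\ ,\qquad v=w_{L}-\cos^{2}s_{L}\ ,
\label{jump}
\end{equation}
\textit{which by (i) does not vanish identically.}

\section{FINITE TEMPERATURE}

At temperature $1/\beta$ the function $W(\tau)$ is replaced by
$\sum_{n\in\mathbf{Z}}W(\tau+n\beta)$. The new terms with $\gamma=1$ add a
constant to $\rho$. The others add to $f$ and $g$ the summand of (\ref{images})
and its second $\tau$-derivative, taken at $\tau=n\beta\neq0$.

These additions are holomorphic in the cut plane, since
$\chi^{2}\notin(-\infty,0]$ there. They are also holomorphic near $u=1$, being
even and regular for small $\chi$. Finally,
\begin{equation*}
\operatorname{Re}\sqrt{\chi^{2}+n^{2}\beta^{2}}\geq
\max(\operatorname{Re}\chi,\ |n|\beta-\pi)\ .
\end{equation*}
So the sum over $n$ converges, and (\ref{decay}) holds with $\nu$ replaced by any
number strictly between $1$ and $\nu$.

Thus holomorphy in $\mathcal{T}(s_{*})$ and properties (i)--(iii) persist, with
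the same $D_{\gamma}$. Results 3 and 4 use nothing else about $\rho$, so they hold
at any temperature.

\section{MULTIPOLES}

Write $\rho=\sum_{j}\hat{\rho}_{j}\psi_{j}$. We bound the coefficients from above
and from below.

Let $M(x,\sigma)$ be the average of $\rho(x\cosh\sigma+e\sinh\sigma)$ over unit
vectors $e$ at $x$. For real $\sigma$, this averaging multiplies $\psi_{j}$ by the
spherical function $\sin k_{j}\sigma/(k_{j}\sinh\sigma)$ \cite{Camp}. So
\begin{equation*}
\int_{\Sigma}M(x,\sigma)\psi_{j}(x)\,dx=
\hat{\rho}_{j}\,\frac{\sin k_{j}\sigma}{k_{j}\sinh\sigma}\ .
\end{equation*}
Both sides are holomorphic for $|\operatorname{Im}\sigma|<s_{*}$. Setting
$\sigma=is$, and using the boundedness of $\rho$ on smaller tubes, we get
\begin{equation}
|\hat{\rho}_{j}|\leq Ak_{j}e^{-sk_{j}}\qquad(k_{j}\geq1)\ ,
\label{upper}
\end{equation}
for each $s<s_{*}$.

For the opposite bound we continue the eigenfunctions, by means of
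\begin{equation*}
\psi_{j}(z)=e^{\kappa(1+k_{j}^{2})}\int_{H^{3}}P_{\kappa}(\chi)\psi_{j}(x')\,dx'\ ,
\qquad\cosh\chi=\langle z,x'\rangle\ .
\end{equation*}
Let $z\in\mathcal{T}(s_{1})$ be as in (\ref{tube}). Put $U=\langle x,x'\rangle$
and $B=\langle e,x'\rangle$, so that $U^{2}-B^{2}\geq1$. Since
$\operatorname{Re}\langle z,x'\rangle>0$, we can write $\chi=\alpha+i\vartheta$
with $\alpha\geq0$ and $|\vartheta|<\pi/2$. Then
\begin{equation*}
\cosh\alpha\cos\vartheta=U\cos s\ ,\qquad\sinh\alpha\sin\vartheta=B\sin s\ .
\end{equation*}
If $|\vartheta|>|s|$, we would have $\cosh\alpha>U$ and $\sinh\alpha\leq|B|$,
contradicting $U^{2}-B^{2}\geq1$. So $|\vartheta|\leq s_{1}$. Also
$\cosh\alpha\geq U\cos s_{1}$, so $\alpha$ is at least the distance from $x$ to
$x'$ minus a constant. The integral therefore converges, and is holomorphic in $z$
because $P_{\kappa}$ is even in $\chi$.

For $k_{j}\geq1$ choose $\kappa=s_{1}/2k_{j}<1$. By (\ref{heat}) the kernel,
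including the prefactor, is at most $Ak_{j}^{3/2}e^{s_{1}k_{j}}e^{-\alpha^{2}/4}$
in modulus. Hence
\begin{equation*}
|\psi_{j}(z)|\leq Ak_{j}^{3/2}e^{s_{1}k_{j}}\sup_{\Sigma}|\psi_{j}|\ .
\end{equation*}
Both $\sup|\psi_{j}|$ and the number of modes below $k_{j}$ grow only
polynomially in $k_{j}$.

Suppose now that $|\hat{\rho}_{j}|\leq Ae^{-s_{2}k_{j}}$ for large $j$, with
$s_{2}>s_{*}$. Then the eigenfunction series of $\rho$ converges uniformly on
$\mathcal{T}(s_{1})$, for any $s_{1}$ with $s_{*}<s_{1}<\min(s_{2},\pi/2)$. This
contradicts (iii), applied with $s_{L}=s_{*}$ and $s_{0}<s_{1}$ to an axis on which
the minimum $s_{*}$ is attained. Together with (\ref{upper}) this proves:

\begin{result}
For every CHM, and whatever the number, masses and couplings of the fields,
\begin{equation*}
\limsup_{j\rightarrow\infty}\frac{\ln|\hat{\rho}_{j}|}{k_{j}}=
-\min_{\gamma\neq1}\ \arctan\frac{\sinh(\ell/2)}{|\sin(\theta/2)|}=-s_{*}\ .
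\end{equation*}
In particular infinitely many $\hat{\rho}_{j}$ are nonzero, and $\rho$, being
analytic, is not constant on any open set.
\end{result}

It follows that the static model of \cite{MF} cannot be made self-consistent by
adjusting its parameters. In the $00$ component of the semiclassical Einstein
equations, the curvature terms, the cosmological constant, the homogeneous fluid
and the $\gamma=1$ term are all constant, while $\rho$ is not.

We can also bound the spherical harmonic components $\rho^{(l)}$ on a sphere of
radius $r$, where $\rho$ was plotted in \cite{MFO1,MFO2}. A great circle of this
sphere, continued to a complex angle $\varphi$, stays in $\mathcal{T}(s_{*})$ as
long as $|\operatorname{Im}\varphi|<b$, where
\begin{equation*}
\sinh b=\sin s_{*}/\sinh r\ .
\end{equation*}
Averaging over the great circles through a point $\mathbf{n}$ gives the Legendre
series $\sum_{l}\rho^{(l)}(\mathbf{n})P_{l}(\cos\varphi)$, which is thus
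holomorphic in that strip. By the classical theorem on Legendre expansions of
analytic functions (\cite{Szego}, Theorem 9.1.1),
\begin{equation*}
\limsup_{l\rightarrow\infty}|\rho^{(l)}(\mathbf{n})|^{1/l}\leq e^{-b}\ .
\end{equation*}

As an illustration we quote, without recomputing them, the \textsc{SnapPea} data
for the Weeks manifold \cite{snappea}. Its shortest geodesics have
$\ell\approx0.585$ and $|\theta|\approx2.495$, and the next have
$\ell\approx0.79$. This gives $s_{*}\approx0.30$, and $e^{-b}\approx0.5$ on the
sphere $\sinh r=0.4$ used in \cite{MFO2}.

\section{TOPOLOGY FROM THE CASIMIR ENERGY DENSITY}

Finally, consider two CHMs $H^{3}/\Gamma_{1}$ and $H^{3}/\Gamma_{2}$, each with its
own set of fields and its own temperature. Suppose that $\rho_{1}-\rho_{2}$ is
constant on some non-empty open subset of $H^{3}$. By analyticity it is constant
everywhere. We show in three steps that $\Gamma_{1}=\Gamma_{2}$.

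\medskip
\textit{Step 1: the twisted axes and the fields.} Let $\mathcal{L}$ consist of the
axes of both groups, and let $L$ be a twisted axis of either. Let $s_{L}$ be the
minimum of $s_{\gamma}$ over the elements of both groups with axis $L$. Apply
Sec.~\ref{secbranch} to both densities, with the same vertical geodesic and the
same rectangle.

The two continuations to $Q-J$ differ by a constant, so they have the same jump.
For at least one group the set $E$ is non-empty and the jump is nonzero. By (iii)
the same is then true for the other. So there are primitive elements
$\gamma_{1}\in\Gamma_{1}$ and $\gamma_{2}\in\Gamma_{2}$ with axis $L$ and
$s_{\gamma_{1}}=s_{\gamma_{2}}=s_{L}$. By (\ref{jump}), their functions
(\ref{D}) satisfy
\begin{equation*}
D_{1}\big(1+(C_{1}-c_{1})v\big)=D_{2}\big(1+(C_{2}-c_{2})v\big)
\end{equation*}
on an interval of $v$, and hence as power series in $v$.

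By (ii) the radii of convergence are $2/(C_{1}-c_{1})$ and $2/(C_{2}-c_{2})$, so
$C_{1}-c_{1}=C_{2}-c_{2}$. Since $1-c_{i}=(C_{i}-c_{i})\cos^{2}s_{L}$, we get
\begin{equation*}
C_{1}=C_{2}\ ,\qquad c_{1}=c_{2}\ .
\end{equation*}
Thus the two groups have the same twisted axes. On each of them the primitive
elements have the same length, and the same rotation angle up to sign. Twisted
axes exist, so by (i) the two universes also have the same $N_{\nu}$ and
$\eta_{\nu}$.

\medskip
\textit{Step 2: the symmetries of the density.} Let $\mathcal{S}$ be the closed
subgroup of $SO^{+}(1,3)$ that preserves $\rho_{1}$. It contains $\Gamma_{1}$ and
$\Gamma_{2}$. For $\lambda\in\mathcal{S}$, the group
$\lambda\Gamma_{1}\lambda^{-1}$ has density $\rho_{1}\circ\lambda^{-1}=\rho_{1}$.
So by Step 1, $\lambda$ permutes the twisted axes of $\Gamma_{1}$.

Their endpoints form a countable set. It is infinite, because it is non-empty and
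a cocompact group has no finite orbit on the sphere at infinity. The identity
component of $\mathcal{S}$ has connected orbits, so it fixes each of these points.
An element of $SO^{+}(1,3)$ that fixes three points at infinity is the identity.
Hence $\mathcal{S}$ is discrete, and the cocompact subgroup $\Gamma_{1}$ has a
finite index $n$ in it.

If $\lambda\in\mathcal{S}$ is a rotation, then $\lambda^{j}\in\Gamma_{1}$ for some
$j$ with $1\leq j\leq n$. Since $\Gamma_{1}$ acts freely, $\lambda^{j}=1$. So,
with $N=n!$, every rotation in $\mathcal{S}$ satisfies $\lambda^{N}=1$.

\medskip
\textit{Step 3: the signs of the angles.} Define the polynomial
$\Pi(\delta)=\det(\delta^{2N}-1)$. Suppose $\delta\in\Gamma_{1}$ has
$\Pi(\delta)\neq0$, and write $\delta=\gamma_{1}^{k}$ with $\gamma_{1}$ primitive.
By (\ref{det}), the angle $\theta$ of $\gamma_{1}$ satisfies
$2N\theta\notin2\pi\mathbf{Z}$. In particular $\gamma_{1}$ is twisted.

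By Step 1 some $\gamma_{2}\in\Gamma_{2}$ has the same axis, the same translation
along it, and angle $\pm\theta$. If the angle were $-\theta$, then
$\gamma_{1}\gamma_{2}^{-1}\in\mathcal{S}$ would be a rotation by $2\theta$, and
Step 2 would give $2N\theta\in2\pi\mathbf{Z}$. So $\gamma_{2}=\gamma_{1}$, and
$\delta\in\Gamma_{2}$.

Now let $\gamma\in\Gamma_{1}$ be arbitrary. The function
$\delta\mapsto\Pi(\delta)\Pi(\gamma\delta)$ is a product of two nonzero analytic
functions on the connected group $SO^{+}(1,3)$, so it does not vanish identically.
By Borel's theorem it is nonzero at some $\delta\in\Gamma_{1}$. Then both $\delta$
and $\gamma\delta$ lie in $\Gamma_{2}$, and so does $\gamma$. Thus
$\Gamma_{1}\subset\Gamma_{2}$, and by symmetry the groups are equal.

\medskip
An isometry between small balls in two CHMs lifts to an isometry of $H^{3}$, by
which we may conjugate one of the groups. So we have proved:

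\begin{result}
Let $\Sigma_{1}$ and $\Sigma_{2}$ be closed orientable hyperbolic 3-manifolds. Let
each carry a finite, non-empty set of free scalar fields with $\nu>1$, in the
vacuum or in thermal equilibrium. Suppose that an isometry from a ball in
$\Sigma_{1}$, however small, onto a ball in $\Sigma_{2}$ carries $\rho_{1}$ to
$\rho_{2}$ up to an additive constant. Then it extends to an isometry of
$\Sigma_{1}$ onto $\Sigma_{2}$. Moreover, for each $\nu$, the two universes have
the same number of fields and the same sum of couplings. If there is one field,
its $m^{2}$ and $\xi$ are the same in both.
\end{result}

So the density near an observer fixes both the topology and, up to a symmetry of
$\Sigma$, the observer's position. The additive constant makes the statement
independent of the renormalization of the $\gamma=1$ term.

The total energy has no such property. By (\ref{W}), for one field in a manifold
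of volume $V$,
\begin{equation*}
\int_{\Sigma}\rho=-\frac{1}{4\sqrt{\pi}}\int_{0}^{\infty}
\kappa^{-3/2}e^{-\kappa(\nu^{2}-1)}
\left[\operatorname{Tr}e^{\kappa\Delta}-VP_{\kappa}(0)\right]d\kappa\ .
\end{equation*}
This depends on $\Sigma$ only through its spectrum, which also fixes $V$. There
are non-isometric CHMs with the same spectrum \cite{Vigneras,Reid}. Their total
energies agree for all $m$ and $\xi$, while by Result 4 their densities differ in
every ball. Nor does the result hold for flat tori, whose densities are constant.

Result 4 is a uniqueness theorem, and we make no claim about reconstruction from
approximate data. Non-orientable manifolds, fields with spin, and expanding
universes are not covered.

\end{document}
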